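\documentclass[a4paper,UKenglish]{lipics-v2021}
\usepackage{booktabs}
\nolinenumbers
\hideLIPIcs
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathcal{T}}

\title{A Faster Algorithm for the Geodesic Diameter of a Convex Polytope}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}

\begin{document}
\maketitle

\begin{abstract}
We compute the geodesic diameter of the surface of a convex polytope in $\R^3$ with $n$ vertices in $O(n^{6+\eps})$ time, for any $\eps>0$. The best previous bound, $O(n^7\log n)$, was obtained by Cook and Wenk in 2009. Our algorithm is exact and deterministic, and it does not require the polytope to be in general position.

We adapt the cutting technique that de Berg, Miltzow, and Staals developed for two-point shortest path queries in polygonal domains. We cover all pairs of distant points by $O(n^{3+\eps})$ products of two planar cells. On each product, the geodesic distance is the minimum of only $O(n)$ unfolded distances, and none of these needs a test for validity. The largest distance on a product can then be read off a convex polytope in $\R^7$.
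\end{abstract}

\section{Introduction}

Let $P$ be the surface of a convex polytope in $\R^3$ with $n$ vertices. The \emph{geodesic distance} $d(s,t)$ is the length of a shortest path from $s$ to $t$ on $P$. In the \textsc{Geodesic Diameter} problem, we ask for the largest value of $d(s,t)$ over all $s,t\in P$, and for a pair that attains it.

\subparagraph{Tangible example.}
An ant walks on a closed $1\times1\times2$ box, and we want to know the longest trip it may have to make. Opposite corners are the obvious guess, and their distance is $\sqrt8$. However, the centres of the two square faces are at distance $3$. It is therefore not enough to inspect the vertices, and we have to search a four-dimensional space of pairs.

\subparagraph{Motivation.}
The diameter is among the first things one wants to know about a metric space, and convex polytopes are the simplest curved spaces with a finite description. Shortest paths from a fixed source on $P$ are well understood. The diameter tests how well we understand them when both endpoints move.

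\subsection{Related work}

O'Rourke and Schevon~\cite{OS89} gave the first polynomial-time algorithm. They showed that a diametral pair contains a vertex or is joined by at least five shortest paths. Later algorithms use the star unfolding~\cite{AO92,AAOS97,CW09}; see Table~\ref{tab}. The fastest is due to Cook and Wenk~\cite{CW09}. Recent work of Gao, Kisfaludi-Bak, and Lid\'on~\cite{GKL26} still lists it as the best known, and gives a polynomial bound for arbitrary polyhedral surfaces. Any fixed approximation factor can be reached in linear time on a convex polytope~\cite{H99}.

\begin{table}[tbp]
\centering
\begin{tabular}{llll}
\toprule
Year & Paper & Time & Surface\\
\midrule
1989 & \cite{OS89} & $n^{14}\log n$ & convex\\
1992 & \cite{AO92} & $n^{9}\log n$ & convex\\
1997 & \cite{AAOS97} & $n^{8}\log n$ & convex\\
2009 & \cite{CW09} & $n^{7}\log n$ & convex\\
2026 & \cite{GKL26} & $n^{111}$ & any polyhedral surface in Euclidean space\\
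\midrule
 & Theorem~\ref{thm:main} & $n^{6+\eps}$ & convex\\
\bottomrule
\end{tabular}
\caption{Asymptotic running times of exact algorithms for the geodesic diameter.}
\label{tab}
\end{table}

Our starting point is the data structure of de Berg, Miltzow, and Staals~\cite{BMS24} for two-point queries in a polygonal domain. They have $O(n^2)$ regions, of which only $O(n)$ matter for any one point. They avoid overlaying these regions by using a cutting, and they build lower envelopes on $O(n)$ functions at a time. The functions come from the \emph{relevant pairs} of Chiang and Mitchell~\cite{CM99}: pairs of regions in the shortest path map of a single vertex.

The closest work on convex polytopes is by Wang~\cite{W25}. He uses cuttings to answer two-point queries after $O(n^{6+\eps})$ preprocessing, and he lists all edge sequences of shortest paths in $O(n^{5+\eps})$ time. There are $\Theta(n^4)$ such sequences in the worst case~\cite{M90}, and $\Theta(n^3)$ maximal ones~\cite{SO88}.

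\subsection{Results}

We work on a real RAM that solves semialgebraic problems of constant size in constant time, as is customary for geodesic diameters~\cite{BKO13}.

\begin{theorem}[Main Theorem]\label{thm:main}
For any constant $\eps>0$, we can compute the geodesic diameter of a convex polytope in $\R^3$ with $n$ vertices, together with a diametral pair, in $O(n^{6+\eps})$ time.
\end{theorem}

The theorem follows from an explicit description of the distance function. Let $D$ be the Euclidean diameter of $P$. The geodesic diameter is at least $D$. A \emph{box} is a product $E\times\sigma$ of two convex polygons of constant complexity that lie flat on $P$, each with its own planar coordinates.

\begin{theorem}\label{thm:boxes}
For any constant $\eps>0$, we can compute in $O(n^{6+\eps})$ time a set of $O(n^{3+\eps})$ boxes that covers all pairs with $d(s,t)\ge D$. Each box comes with a set $G$ of $O(n)$ orientation-preserving rigid motions of the plane such that
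\[
d(s,t)=\min_{g\in G}|g(s)-t|\qquad\text{for all $(s,t)$ in the box.}
\]
\end{theorem}

\subsection{Discussion}

\subparagraph{Challenges.}
A distance query is a minimum. A data structure may thus spread the candidate paths over several sets and combine the answers, as those of~\cite{BMS24,W25} do. The diameter is a maximum of minima and cannot be split in this way. All candidates for a box have to be in one short list, which must be valid on the whole box.

Validity is a real obstacle. An unfolding that gives the right distance for one pair can give too small a value for another, for instance when $s$ moves past a vertex that the original path had ahead of it. Such \emph{shortcuts} do not occur in the star unfolding of a fixed source~\cite{AO92}, nor in Wang's unfolding for a pair of edges~\cite{W25}. We need to exclude them while both endpoints move in two dimensions.

\subparagraph{Limitations.}
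We use convexity in an essential way. We also prove no lower bound, and we do not claim that the exponent $6$ is optimal.

\subsection{Organization}
Section~\ref{sec:overview} outlines the algorithm. Section~\ref{sec:decomp} expresses distances through single vertices and builds a triangulation of $P$. Section~\ref{sec:short} shows that this triangulation has no shortcuts between distant triangles. Section~\ref{sec:seq} counts and computes its edge sequences. Section~\ref{sec:cut} constructs the cuttings and proves Theorem~\ref{thm:boxes}. Section~\ref{sec:max} derives Theorem~\ref{thm:main}.

\section{Proof Overview}\label{sec:overview}

\subparagraph{Removing shortcuts.}
We discard the faces of the polytope and triangulate $P$ along the Voronoi diagram of its vertices. No vertex then lies ``between'' two points of the same triangle. For two distant triangles $E$ and $F$, we prove that an unfolding that is optimal somewhere on $E\times F$ is an upper bound on $d$ everywhere on $E\times F$. We are therefore free to keep superfluous unfoldings in our lists.

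\subparagraph{Relevant pairs.}
A shortest path on $P$ does not pass through any vertex, so the relevant pairs of~\cite{CM99,BMS24} do not carry over directly. We show that its length is nevertheless determined by two regions in the shortest path map of a vertex beside it. This lets us find all edge sequences of shortest paths with bivariate lower envelopes.

\subparagraph{Cuttings.}
Fix $E$. The sequences that start at $E$ form tries with $O(n^2)$ leaves in total. We choose one shortest path for each leaf, and any two of these paths cross at most once. Together with $O(n^2)$ additional segments, they admit a cutting of the triangles far from $E$ into $O(n^{2+\eps})$ cells, each crossed by $O(n)$ segments. The paths act as barriers, so that only $O(n)$ sequences can reach any one cell. Over all $E$ we get $O(n^{3+\eps})$ boxes.

\subparagraph{Lower envelope.}
In complex coordinates, a rigid motion has the form $s\mapsto\omega s+c$. After subtracting a common term, all squared unfolded distances become affine in six real variables. Their lower envelope has complexity $O(n^3)$, so we can handle each box in $O(n^3)$ time.

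\subsection{Conclusion}
The algorithm examines all boxes, although only those near the maximum matter. It is natural to ask whether a factor of $n$ can be saved by discarding the others early. This would also require a faster construction of the edge sequences and the cuttings.

\section{Decomposing the distance computation}\label{sec:decomp}

We write $[x,y]$ for a shortest path from $x$ to $y$. A \emph{hinge} at $p$ consists of paths $[p,x]$ and $[p,y]$, and an angle $\alpha\in[0,\pi]$ that they form on one of their sides. Drawing the two paths in the plane with angle $\alpha$ gives a triangle. The length of its third side is the \emph{chord} of the hinge. We use the following standard facts about convex surfaces~\cite{BBI01,SS86}.

\begin{description}
\item[F1] No vertex lies in the interior of a shortest path. If two shortest paths have two common points, and one of these is interior to one of the paths, then the paths coincide between the two points.
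\item[F2] Two different shortest paths from $x$ to $y$ split $P$ into two \emph{lunes}. Each lune has a vertex in its interior. A shortest path from $x$ or $y$ to an interior point of a lune stays in that lune.
\item[F3] (Toponogov.) The chord of a hinge is at least $d(x,y)$. Equivalently, each angle of a triangle of shortest paths is at least the corresponding angle of the planar \emph{comparison triangle} with the same side lengths.
\item[F4] Let $c$ be a shortest path parametrized by length. Then $u\mapsto d(x,c(u))^2-u^2$ is concave and piecewise linear. The right derivative of $d(x,c(u))$ is $-\cos\beta$, where $\beta$ is the smallest angle between $c$ and a path $[c(u),x]$.
\end{description}

A hinge is \emph{tight} if its chord equals $d(x,y)$. It spans a \emph{flat triangle} if its planar triangle can be laid onto $P$ along the hinge, by a map that is locally isometric except perhaps at the corners.

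\begin{lemma}\label{lem:flat}
Consider a hinge $[p,x],[p,y]$ with angle in $(0,\pi)$. The points $z\in[p,y]$ for which the hinge $[p,x],[p,z]$ is tight form an initial part of $[p,y]$. Each such hinge spans a flat triangle, in which all segments from $x$ and from $z$ are shortest paths.
\end{lemma}

\begin{proof}
By F3 and F4, $d(x,z)^2$ minus the squared chord is a nonpositive concave function of $z$, and it vanishes at $p$. This gives the first claim. Now move $z$ away from $p$ while the hinge stays tight, and sweep the triangle with the segment from $x$ to $z$. This segment has length $d(x,z)$. It is thus a shortest path and has no vertex in its interior, so the sweep is never blocked. Exchanging the roles of $x$ and $z$ completes the proof.
\end{proof}

The next lemma is our substitute for relevant pairs.

\begin{lemma}\label{lem:relevant}
For all $s,t\in P$ there is a vertex $v$ with a tight hinge $[v,s],[v,t]$.
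\end{lemma}

\begin{proof}
The pairs with this property form a closed set, so it suffices to treat a dense set of pairs. We assume that $s$ and $t$ are not vertices, that $\gamma=[s,t]$ is unique, and that the cut loci of $s$ and $t$ share no segment. The last condition holds for almost all $t$, because the bisector of two given unfolded images of $t$ is a prescribed line only for $t$ in a null set.

Draw $\gamma$ on the horizontal axis, with $s$ to the left of $t$. Let $R$ be the set of points $y$ on or above the axis for which $sty$ is the unfolding of a flat triangle with base $\gamma$ whose other two sides are shortest paths. Degenerate triangles are allowed. If some $y\in R$ is a vertex we are done, so suppose that none is.

The set $R$ is compact, and by Lemma~\ref{lem:flat} it contains the triangle $sty$ whenever it contains $y$. Any such triangle remains flat when $y$ moves slightly. Its side $ys$ remains shortest exactly if $y$ stays on the side of $s$ of the bisectors between $s$ and the images of $s$ along the other paths $[y,s]$. The same holds for $t$. Hence $R$ is a convex polygon. Each of its edges off the axis lies on a bisector for $s$ or on a bisector for $t$, and not on both. We call these $s$-edges and $t$-edges.

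The right end of $R$ on the axis lies beyond $t$. Its shortest path to $t$ is unique by F1, so the edge that starts there is an $s$-edge. Likewise, the edge at the left end is a $t$-edge. So $R$ has a corner $y$ above the axis at which we see, in this order, a $t$-edge, the segment $ys$, the segment $yt$, and an $s$-edge. Let $a,A,b$ be the three angles between them. Then $a+A+b<\pi$.

Measure directions at $y$ from $ys$ towards $yt$. Reflecting in the two edges gives a second path $[y,s]$ in direction $2A+2b$, and a second path $[y,t]$ in direction $2\pi-A-2a$. The lune between the two paths to $s$ that occupies the directions $[0,2A+2b]$ contains $t$. By F2 it also contains the second path to $t$. The two second paths therefore form the angle
\[
(2A+2b)-(2\pi-A-2a)=A-2(\pi-a-A-b)<A .
\]
This hinge has a smaller chord than the tight hinge with angle $A$, which contradicts F3.
\end{proof}

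\subparagraph{The triangulation.}
Let $\rho=D/50$. We call the corners of a triangulation \emph{nodes}, and reserve the word \emph{vertex} for the vertices of the polytope.

\begin{lemma}\label{lem:triang}
In $O(n^2\log n)$ time we can compute a triangulation $\T$ of $P$ into $O(n)$ Euclidean triangles of diameter at most $\rho$, such that every vertex is a node. Any two points $x,y$ of the same triangle satisfy the following.
\begin{enumerate}[(i)]
\item The segment $xy$ is a shortest path. It is the only one if $x$ and $y$ are interior points.
\item No vertex $v$ has both $d(v,x)<d(x,y)$ and $d(v,y)<d(x,y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a $\rho$-net of constant size on an enclosing sphere of radius $O(D)$, and project it to its nearest points on $P$. This projection is onto and does not increase lengths. Use the projected points and the vertices as \emph{sites}. Then the distance $r(x)$ from $x$ to the nearest site is at most $\rho$.

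Compute the Voronoi diagram of the sites~\cite{MMP87}, that is, the set of points with at least two shortest paths to the set of sites. It has $O(n)$ straight edges. Each edge is the common base of two flat triangles, the \emph{wedges}, which are mirror images and have sites as apices. The wedges tile $P$, and inside a wedge $r$ is the distance to the apex~\cite{BS07}. Split the edges so that all apex angles are at most $\pi/2$. Then split each wedge along the bisector of its apex angle. The resulting half-wedges form $\T$.

For (i), fix a half-wedge $H$. On the wedge of $H$ and on its mirror image, let $\psi(x)$ be the angle at the apex between $x$ and the nearer leg of the wedge. Put $\psi=0$ elsewhere. Let $\Phi$ map $x$ to the point with polar coordinates $(r(x),\psi(x))$. This map is continuous, does not increase lengths, and is an isometry on $H$. So segments in $H$ are shortest. Any shortest path between interior points of $H$ is mapped to a segment in the interior of $\Phi(H)$, and hence never reaches the boundary of $H$.

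The apex angle of $H$ is less than $\pi/3$, so $|xy|\le\max\{r(x),r(y)\}$ for $x,y\in H$. This gives (ii) and the bound on the diameter.
\end{proof}

\section{Unfoldings without shortcuts}\label{sec:short}

We need a planar fact, which is an instance of the stress argument for convex polygons~\cite{C82}.

\begin{lemma}\label{lem:quad}
Let the segments $A'C'$ and $B'D'$ meet in a point other than $A'$ and $B'$. Let $A,B,C,D$ be points in the plane with $|AC|\ge|A'C'|$ and $|BD|\ge|B'D'|$, and with $|AB|\le|A'B'|$, $|BC|\le|B'C'|$, and $|AD|\le|A'D'|$. Then $|CD|\ge|C'D'|$.
\end{lemma}

\begin{proof}
Write the common point as $\lambda A'+\bar\lambda C'=\mu B'+\bar\mu D'$, where $\bar\lambda=1-\lambda>0$ and $\bar\mu=1-\mu>0$. The expression
\[
\lambda\mu|AB|^2+\bar\lambda\mu|BC|^2+\lambda\bar\mu|AD|^2+\bar\lambda\bar\mu|CD|^2-\lambda\bar\lambda|AC|^2-\mu\bar\mu|BD|^2
\]
equals $|\lambda A+\bar\lambda C-\mu B-\bar\mu D|^2$. It is thus nonnegative, and it is zero for the primed points. Comparing the terms gives the claim.
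\end{proof}

\begin{proposition}\label{prop:short}
Let $E,F\in\T$ be at distance at least $20\rho$. Let $\gamma$ be a shortest path from $s_0\in E$ to $t_0\in F$, where $s_0$ and $t_0$ are not nodes. Let $g$ unfold $E$ along $\gamma$ into the plane of $F$. Then $d(s,t)\le|g(s)-t|$ for all $s\in E$ and $t\in F$.
\end{proposition}

\begin{proof}
Let $S_0,T_0,S,T$ be the images of $s_0,t_0,s,t$ in the unfolding. By continuity we may assume that $S$ and $T$ are not on the line $S_0T_0$, and that $s$ and $t$ lie neither on $\gamma$ nor on a shortest path that extends $\gamma$. The segments $S_0S$ and $T_0T$ are unfoldings of shortest paths $[s_0,s]$ and $[t_0,t]$. Put
\[
\alpha=\angle SS_0T_0,\qquad \theta=\angle TT_0S_0,\qquad \eta=\pi/16 .
\]
Call the end $s_0$ \emph{good} if some path $[s_0,t]$ leaves $s_0$ within a closed angle of size at most $\alpha$ that is bounded by $\gamma$ and some path $[s_0,s]$. Define this for $t_0$ symmetrically.

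\medskip\noindent\textbf{Step 1: trimming $\gamma$.}
We remove at most $\rho$ from each end of $\gamma$, so that afterwards each end is good or has angle at least $\eta$. The segments $S_0S$ and $T_0T$ will still be unfoldings of shortest paths of length at most $\rho$.

Suppose $\alpha<\eta$. Move a point $m$ from $s_0$ along $\gamma$ as long as the hinge $[s_0,s],[s_0,m]$ is tight. By Lemma~\ref{lem:flat}, the segment from the image of $m$ to $S$ is the unfolding of a path $\xi_0=[m,s]$. Its length decreases and its angle with $\gamma$ grows. If this angle reaches $\eta$, we stop and cut $\gamma$ at $m$.

Otherwise tightness ends at a point $m$ where the angle is less than $\eta$. By F4 there is a second path $\xi=[m,s]$ that makes an even smaller angle with $\gamma$. Let $\Lambda$ be the lune between $\xi_0$ and $\xi$ whose angle at $m$ is less than $2\eta$. Its boundary lies within distance $\rho$ of $s$ and therefore misses $F$.

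We claim that $F\subset\Lambda$. Suppose not. The comparison triangle of $m,s,t_0$ has an angle less than $\eta$ at $m$, by F3. Its angle at $t_0$ is at most $\arcsin(1/19)<\eta$. So, by F3, a path $[s,t_0]$ makes angles larger than $\pi-2\eta$ with both $\xi_0$ and $\xi$. This path leaves $s$ outside $\Lambda$, and hence the angle of $\Lambda$ at $s$ is less than $4\eta$.

Let $v$ be a vertex inside $\Lambda$. The paths $[m,v]$ and $[s,v]$ stay in $\Lambda$. The comparison triangle of $m,s,v$ thus has angles less than $2\eta$ at $m$ and less than $4\eta$ at $s$, and it is obtuse at $v$. It follows that $d(s,v)<d(s,m)\le d(s,s_0)$. The flat triangle $s_0ms$ has an angle less than $\eta$ at $s$. So $[s,s_0]$ and $[s,v]$ form an angle less than $5\eta<\pi/3$, and F3 gives $d(s_0,v)<d(s,s_0)$. This contradicts Lemma~\ref{lem:triang}(ii), and proves the claim.

By F2, both $\gamma$ and $[m,t]$ leave $m$ between $\xi_0$ and $\xi$. Hence $[m,t]$ leaves between $\gamma$ and one of these two paths. We cut $\gamma$ at $m$, and the new end is good.

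We treat the other end in the same way, and from now on all symbols refer to the trimmed path. Let $L=d(s_0,t_0)\ge18\rho$ and $b=d(t_0,t)\le\rho$. By F3,
\begin{equation}\label{eq:diag}
d(s_0,t)\le|S_0T|\qquad\text{and}\qquad d(t_0,s)\le|T_0S|.
\end{equation}

\noindent\textbf{Step 2: if $s_0$ is good and $\theta\ge\min\{\alpha,\eta\}$, then $d(s,t)\le|ST|$.}
Draw $\gamma$ and the two paths from the definition of a good end as segments from $S_0$, keeping their lengths and angles. Let $T_0,S',T'$ be their endpoints, so $T'$ lies in the angle $T_0S_0S'$. We have $|S_0S'|=|S_0S|$ and $|T_0S'|\le|T_0S|$. By \eqref{eq:diag} and F3, we also have $|S_0T'|\le|S_0T|$, $|T_0T'|\ge b$, and $d(s,t)\le|S'T'|$. It remains to show that $|S'T'|\le|ST|$.

If $T'$ lies outside the triangle $S_0T_0S'$, then the segments $S_0T'$ and $T_0S'$ meet in a point other than $S_0$ and $T_0$. We apply Lemma~\ref{lem:quad} to $(S_0,T_0,T',S')$ and $(S_0,T_0,T,S)$.

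Otherwise $T'=(1-\tau)T_0+\tau Y$ for some $\tau\in[0,1]$ and some $Y$ on $S_0S'$. Then $L-b\le|S_0T'|\le(1-\tau)L+\tau\rho$. Hence $c=|T_0T'|\le\tau(L+\rho)\le2b$. By the law of sines, the angles $\angle S_0T_0S$ and $\angle S_0T_0S'$ have sine at most $\min\{\alpha,1\}/17$. Both are therefore at most $\min\{\alpha,\eta\}/2\le\theta/2$. So the angles $\psi=\angle S'T_0T'$ and $\chi=\angle ST_0T$ satisfy $\psi\le\theta/2\le\chi$. Put $\ell'=|T_0S'|$ and $\ell=|T_0S|$. Since $b\le c\le\ell'\cos\psi$ and $\ell'\le\ell$, we get
\[
|S'T'|^2=\ell'^2+c^2-2\ell'c\cos\psi\le\ell^2+b^2-2\ell b\cos\psi\le\ell^2+b^2-2\ell b\cos\chi=|ST|^2 .
\]

\noindent\textbf{Step 3: the remaining cases.}
If an end has angle less than $\eta$, then the end with the smaller angle is good, and Step~2 applies to it. Step~2 also applies if both angles are at least $\eta$ and some end is good. So assume that neither end is good.

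Suppose first that $S$ and $T$ lie on the same side of the line $S_0T_0$, say the left. Cut $P$ along the simple path $[s,s_0]\cup\gamma\cup[t_0,t]$. The result is a disk whose boundary visits $s,s_0^{\rm left},t_0^{\rm left},t,t_0^{\rm right},s_0^{\rm right}$ in this order. Since neither end is good, $[s_0,t]$ starts at $s_0^{\rm right}$ and $[t_0,s]$ starts at $t_0^{\rm right}$. By F1, these two paths meet the cut only in their endpoints. The endpoints interleave, so the paths meet in an interior point $z$. Draw the four subpaths from $z$ in the plane. We get a quadrilateral whose diagonals meet and have lengths $d(s_0,t)$ and $d(t_0,s)$. By F3, its sides are at least $L$, $b$, $d(s,t)$, and $d(s,s_0)$. Now \eqref{eq:diag} and Lemma~\ref{lem:quad} give $|ST|\ge d(s,t)$.

Finally, suppose that $S$ and $T$ lie on opposite sides. If the segment $ST$ meets the segment $S_0T_0$ in the image $Y$ of a point $y\in\gamma$, then F3 gives $d(s,t)\le d(s,y)+d(y,t)\le|SY|+|YT|=|ST|$. Otherwise, by symmetry, $ST$ meets the line behind $S_0$. With $S_0$ as the origin, we then have $S=-\kappa T_0-\lambda T$ with $\kappa,\lambda\ge0$. As a function of $Y$,
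\[
|S-Y|^2=(1+\kappa+\lambda)|Y|^2-\kappa|Y-T_0|^2-\lambda|Y-T|^2+\text{constant}.
\]
Draw a path $[s_0,t]$ as a segment $S_0T'$, keeping its length and its direction at $s_0$. Then $|T'|\le|T|$ by \eqref{eq:diag}. By F3 we have $|T'-T_0|\ge b=|T-T_0|$ and $d(s,t)\le|S-T'|$. Comparing $Y=T'$ with $Y=T$ gives $|S-T'|\le|S-T|$.
\end{proof}

\section{Edge sequences}\label{sec:seq}

A \emph{directed edge} is an edge of $\T$ together with a direction in which it is crossed. A shortest path is \emph{regular} if it avoids the nodes and does not run along an edge. By Lemma~\ref{lem:triang}(i), a regular path visits each triangle at most once.

Let $\mu=(e_0,\dots,e_k)$ be a sequence of directed edges. A regular path \emph{follows} $\mu$ if it starts on $e_0$ and the first edges that it meets are $e_0,\dots,e_k$, in these directions. It is a \emph{witness} of $\mu$ if it meets no further edge. We only consider sequences that have a witness. We call $\mu$ \emph{essential} if it has a witness that ends in the interior of a triangle. The motion $g_\mu$ unfolds the triangle before $e_0$ along $\mu$ into the plane of the triangle after $e_k$.

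\subsection{Counting sequences}

Two sequences \emph{cross} if they contain consecutive edges $(a,c_1,\dots,c_j,b)$ and $(a',c_1,\dots,c_j,b')$, with $j\ge1$, such that $a$ lies to the left of $a'$ and $b$ lies to the right of $b'$, or vice versa. Here left and right refer to the direction of travel. In particular, $a\ne a'$ and $b\ne b'$.

\begin{lemma}\label{lem:order}
Let $\mu$ and $\mu'$ cross and have the same last edge $f$. Then one of them, say $\mu$, is \emph{left of} the other in the following sense. Every path that follows $\mu$ meets $f$ to the left of every path that follows $\mu'$, and two such paths are disjoint in the triangle after $f$. If instead $\mu$ and $\mu'$ have the same first edge, then the order of the starting points on that edge is fixed in the same way.
\end{lemma}

\begin{proof}
Two such paths cross transversally within the strip of triangles around $c_1,\dots,c_j$. By F1 they have no other common point. Now consider the longest common suffix of $\mu$ and $\mu'$. The triangles around it do not belong to that strip, since no triangle is visited twice and $b\ne b'$. The paths enter these triangles through two different edges, and are disjoint inside them. These two edges fix the order on $f$. For the first edge, use the longest common prefix.
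\end{proof}

The next lemma uses the ``one angle, one split'' argument of Chen and Han~\cite{CH96}.

\begin{lemma}\label{lem:chain}
A family of pairwise non-crossing sequences with a common first edge and a common last edge has $O(n)$ members.
\end{lemma}

\begin{proof}
Store the family in a trie. The trie is binary, and the members are its leaves. Suppose that two different prefixes end with the same directed edge and that both branch. They start with the same edge, so neither is a suffix of the other. Their longest common suffix is thus preceded by two different edges. Continue the prefix that comes from the left to the right, and the other one to the left. This yields two members that cross. So there is at most one branching for each directed edge.
\end{proof}

\begin{lemma}\label{lem:leaves}
The trie of any set of sequences with a common first edge has $O(n^2)$ leaves. At most $O(n^2)$ of its prefixes end with any given edge.
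\end{lemma}

\begin{proof}
Consider two branching prefixes $\mu,\mu'$ with the same last edge $f$. Suppose that they cross, with $\mu$ left of $\mu'$. Take a path that follows $\mu$ and then exits to the right, and a path that follows $\mu'$ and then exits to the left. They meet in the triangle after $f$, contradicting Lemma~\ref{lem:order}. By Lemma~\ref{lem:chain}, there are therefore $O(n)$ branchings for each $f$, and $O(n^2)$ in total. The second claim holds because $f$ occurs at most once on the way to each leaf.
\end{proof}

\subsection{Computing sequences}

We use two tools. The first is that the lower envelope of $m$ partial bivariate algebraic functions of constant complexity can be computed in $O(m^{2+\eps})$ time, as a subdivision into $O(m^{2+\eps})$ cells of constant complexity~\cite{S94,ASS96}. The second is obtained by cutting a segment at every $k$-th interval endpoint.

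\begin{observation}\label{obs:split}
Let $N$ intervals lie on a segment, with no point interior to more than $k$ of them. We can split the segment into $O(N/k+1)$ pieces, such that the interior of each piece meets $O(k)$ intervals.
\end{observation}

\begin{lemma}\label{lem:compute}
In $O(n^{6+\eps})$ time we can compute, for every directed edge $e$, a prefix-closed set $\Sigma_e$ of sequences starting with $e$ that contains all essential ones. For each $\mu\in\Sigma_e$ we also obtain a witness, the motion $g_\mu$, and an interval $J_\mu\subseteq e$, such that:
\begin{enumerate}[(a)]
\item every witness of $\mu$ that ends in the interior of a triangle starts in $J_\mu$;
\item if $\mu,\mu'\in\Sigma_e$ cross, then $J_\mu$ and $J_{\mu'}$ have disjoint interiors.
\end{enumerate}
\end{lemma}

\begin{proof}
Up to finitely many exceptions, the shortest paths from a node $v$ to the points of an edge fall into $O(n)$ \emph{windows}. The paths of a window sweep an interval of the edge. They either pass through the same triangles and avoid all other nodes, or all arrive along the edge in the same way. Each point of the edge is interior to $O(1)$ windows of $v$. The shortest path map of $v$ gives its windows in $O(n^2\operatorname{polylog}n)$ time~\cite{MMP87,LOSS23}.

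Fix two different edges $e$ and $f$. A \emph{label} consists of a node $v$, a window of $v$ on $e$, a window of $v$ on $f$, and one of the $O(1)$ ways of unfolding the two windows around $v$ that produce hinges. On a domain of constant complexity in $e\times f$, the label describes a hinge $[v,x],[v,y]$. Its chord and its total length are algebraic functions of $(x,y)$ of constant complexity. The \emph{winner} at $(x,y)$ is the label with the smallest chord. Ties are broken by the smallest total length, and then by a fixed order.

\subparagraph{Winners give sequences.}
We ignore null sets of $e\times f$. By F3 and Lemma~\ref{lem:relevant}, the winner is tight. We do not report labels under which both intervals unfold onto one line through $v$, since the shortest paths that they describe run along $e$. For any other winner, Lemma~\ref{lem:flat} gives a non-degenerate flat triangle $xvy$ whose side $xy$ is a shortest path. This triangle contains no other node, as that node would give a tight hinge of smaller total length.

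So the side $xy$ is regular. In $P$ minus the nodes, it is homotopic to the path $xvy$ pushed off $v$ into the triangle. The label fixes this homotopy class. The class in turn fixes the edge sequence, because a regular path crosses no edge twice. Thus each reported label has a single sequence, which we find by tracing one path in $O(n)$ time.

We report the sequences of the labels that win on a set of positive area. Let $J_\mu$ be the smallest closed interval that contains the projections onto $e$ of the two-dimensional parts of these sets, for the labels with sequence $\mu$. Property~(b) follows from Lemma~\ref{lem:order}. For (a), truncate the witness at its last edge. By F1 the truncated path is the unique shortest path between its endpoints $(x,y)$. All nearby pairs in $e\times f$ then have a unique shortest path with the same sequence. Hence $\mu$ is reported and $x\in J_\mu$. We add the one-edge sequences directly. Proper prefixes are essential, so $\Sigma_e$ is prefix-closed.

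\subparagraph{Finding the winners.}
We split $e\times f$ into rectangles, as Wang~\cite{W26} does for two boundary points of a polygonal domain. Apply Observation~\ref{obs:split} to the $O(n^2)$ windows on $f$. This gives $O(n)$ pieces, each meeting $O(n)$ windows. One piece is relevant to $O(n^2)$ labels, and each point of $e$ is interior to the intervals of $O(n)$ of these. Applying the observation on $e$ for each piece gives $O(n^2)$ rectangles in total, with $O(n)$ labels each.

In each rectangle we compute the lower envelope of the chord plus $\delta$ times the total length, for a symbolic infinitesimal $\delta>0$. The points that lie in a given cell for all small $\delta$ form a set of constant complexity, on which the label of the cell wins. The envelope takes $O(n^{2+\eps})$ time, and the tracing takes $O(n^2)$ time. There are $O(n^2)$ pairs of edges, so the total is $O(n^{6+\eps})$.
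\end{proof}

\section{Cuttings}\label{sec:cut}

Choose one node in each triangle, and call a pair $(E,F)$ of triangles \emph{far} if their chosen nodes are at distance at least $30\rho$. Every pair with $d(s,t)\ge D=50\rho$ lies in a far pair of triangles. If $(E,F)$ is far, then Proposition~\ref{prop:short} applies to $F$ and $E$, and also to $F$ and any neighbour of $E$.

For a far pair, let $M(E,F)$ be the set of essential sequences whose first edge leaves $E$ and whose last edge enters $F$. It has size $O(n^2)$ by Lemma~\ref{lem:leaves}.

\subsection{Fences}

Let $\mu\in M(E,F)$ have first edge $e$ and last edge $f$. The \emph{height} of a point of $F$ is its distance from the line through $f$. We define a convex region $F_\mu\subseteq F$, a segment $c_\mu$ that runs across it starting on $f$, and the \emph{fence} of $\mu$.
\begin{itemize}
\item If $\mu$ is not a leaf of the trie $\Sigma_e$, choose a leaf below it. The stored witness of that leaf passes all the way through $F$. Let $c_\mu$ be its part in $F$, and let $F_\mu=F$. The fence consists of $c_\mu$.
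\item If $\mu$ is a leaf, let $h_\mu$ be the supremum of the heights at which its witnesses end. Let $c_\mu$ be a limit of last segments of witnesses whose heights tend to $h_\mu$. Let $F_\mu$ be the part of $F$ below height $h_\mu$. The fence consists of $c_\mu$ and the segment of all points of $F$ at height $h_\mu$.
\end{itemize}

\begin{lemma}\label{lem:fences}
The sets $M(E,F)$ and all fences can be computed in $O(n^{6+\eps})$ time.
\end{lemma}

\begin{proof}
Only the leaves need work. Fix a far pair $(E,F)$ and an edge $e$ of $E$. Consider the computed sequences that start with $e$, in either direction, and end by entering $F$. There are $O(n^2)$ of them. By Lemmas~\ref{lem:compute}(b) and~\ref{lem:chain}, each point of $e$ is interior to $O(n)$ of their intervals. So we can split $e$ into $O(n)$ pieces $J$, each with a list $L_J$ of the $O(n)$ sequences whose intervals meet its interior. For all $x\in J$ and $y\in F$,
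\[
d(x,y)=\min_{\nu\in L_J}|g_\nu(x)-y| .
\]
Indeed, no term is smaller than $d(x,y)$, by Proposition~\ref{prop:short}. Equality holds for almost all $(x,y)$ by Lemma~\ref{lem:compute}(a), and hence for all by continuity.

Take a leaf $\mu\in L_J$. A ray is given by a point $x\in J$ and a unit vector $u$. It is \emph{valid} if, starting from $g_\mu(x)$, it crosses all unfolded edges of $\mu$. This amounts to $O(n)$ conditions of constant complexity on $(x,u)$. A valid ray yields a witness that ends at $y=g_\mu(x)+\ell u\in F$ exactly if $\ell=d(x,y)$. By the formula above, this is equivalent to
\[
2\ell\,\langle u,w_\nu\rangle\le|w_\nu|^2\quad\text{for all }\nu\in L_J,\qquad\text{where } w_\nu=g_\nu(x)-g_\mu(x).
\]
Each inequality is void or bounds $\ell$ from above, and so do the two other sides of $F$. Give invalid rays the height $0$, using one function for each validity condition. The height that a ray can reach is then a lower envelope of $O(n)$ partial functions of $(x,u)$. From its cells we obtain the supremum and a limiting ray in $O(n^{2+\eps})$ time.

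Taking the best piece $J$ gives $h_\mu$ and $c_\mu$. The leaf is essential exactly if $h_\mu>0$. There are $O(n^2)$ pairs $(\mu,J)$ for each of the $O(n^2)$ choices of $(e,F)$, which gives the time bound.
\end{proof}

\begin{lemma}\label{lem:list}
After $O(n^6)$ preprocessing, we can do the following for any far pair $(E,F)$ and any open convex polygon $\sigma\subset F$ of constant complexity that meets $k$ fences of $M(E,F)$. In $O(n^3)$ time, we find $O(n+k)$ sequences of $M(E,F)$ that include every one with a witness ending in $\sigma$.
\end{lemma}

\begin{proof}
For each $e$ and each of the $O(n^4)$ pairs of leaves of $\Sigma_e$, we find in $O(n)$ time the place where the two sequences cross, if they do. There is at most one such place, by F1. With this table we can test in constant time whether two sequences of $\Sigma_e$ cross.

Keep the $k$ sequences whose fences meet $\sigma$. For any other $\mu$, the cell $\sigma$ is either disjoint from $F_\mu$ or contained in it. In the first case no witness of $\mu$ ends in $\sigma$, and we drop $\mu$. In the second case $\sigma$ lies on one side of $c_\mu$. Group the remaining sequences by this side and by their first and last edges. This gives $O(1)$ groups.

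Consider a group with last edge $f$ in which $\sigma$ lies to the right of every $c_\mu$. The other case is symmetric. We claim that if $\mu$ and $\mu'$ in this group cross, with $\mu$ left of $\mu'$, then no witness of $\mu$ ends at a point $y\in\sigma$.

By Lemma~\ref{lem:order}, such a witness enters $F$ to the left of every path that follows $\mu'$, and meets none of these paths in $F$. If $\mu'$ is not a leaf, then $c_{\mu'}$ is part of such a path and separates the entry point from $y$. If $\mu'$ is a leaf, then some witness of $\mu'$ close to $c_{\mu'}$ rises above $y$ and passes to the left of it. The last segment of the witness of $\mu$ never rises above $y$, so it cannot get around this barrier. This proves the claim.

Scan the group from right to left, in the order in which the stored witnesses meet $f$. Keep a sequence if it crosses none of those kept before. By the claim, every sequence that we drop has no witness ending in $\sigma$. By Lemma~\ref{lem:chain}, we keep $O(n)$ sequences. Each of the $O(n^2)$ sequences thus takes $O(n)$ tests.
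\end{proof}

\subsection{Cuttings on fences}

A \emph{$1/r$-cutting} for $m$ segments is a subdivision of the plane into trapezoids whose interiors each meet at most $m/r$ segments. If $X$ pairs of segments cross, then for $1\le r\le m$ we can compute a $1/r$-cutting of size $O(r^{1+\eps}+Xr^2/m^2)$ in $O(mr)$ time; see Chazelle~\cite{C93a} and Wang~\cite[Section 2]{W25}.

\begin{proof}[Proof of Theorem~\ref{thm:boxes}]
Fix $E$. For each $F$ that is far from $E$, let $m_F=O(n^2)$ be the number of fence segments of $M(E,F)$. Let $X_F$ be the number of crossing pairs among them. We claim that $\sum_F X_F=O(n^4)$.

The three tries of $E$ have $O(n^2)$ leaves, by Lemma~\ref{lem:leaves}. The fences of non-leaves are parts of the stored witnesses of these leaves. Each witness supplies at most one fence in each triangle, and two witnesses cross at most once on all of $P$. So these fences have $O(n^4)$ crossings in total. The fences of leaves consist of $O(n^2)$ segments over all $F$ together, and each of them crosses $O(n^2)$ others. This proves the claim.

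In each $F$ we build a $1/r$-cutting with $r=\lceil m_F/n\rceil=O(n)$, and clip it to $F$. If $m_F\le n$, we use $F$ itself as the only cell. Every open cell meets $O(n)$ fences, and the number of cells is
\[
\sum_F O\!\left(n^{1+\eps}+X_F/n^2\right)=O(n^{2+\eps}).
\]
For each cell $\sigma$ we output the closed box $E\times\overline\sigma$. Its set $G$ consists of the motions $g_\mu$ of the $O(n)$ sequences given by Lemma~\ref{lem:list}. Over all $E$ there are $O(n^{3+\eps})$ boxes, and they cover all far pairs of triangles. We spend $O(n^3)$ time on each, in addition to the time in Lemmas~\ref{lem:compute} and~\ref{lem:fences}.

By Proposition~\ref{prop:short}, every $g\in G$ satisfies $|g(s)-t|\ge d(s,t)$ on the box. For almost all $(s,t)$ in the box there is a regular path from $s$ to $t$. Its part after leaving $E$ is a witness that ends in $\sigma$. The corresponding motion is therefore in $G$, and it attains $d(s,t)$. By continuity, the formula holds on the whole box.
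\end{proof}

\section{Computing the diameter}\label{sec:max}

It remains to maximize $d$ on a single box. Agarwal et al.~\cite{AAOS97} linearize unfolded distances with eight variables. Six suffice if one uses that all unfoldings preserve orientation, and this saves a factor of $n$.

\begin{lemma}\label{lem:max}
Given a box and a set $G$ of $m$ orientation-preserving rigid motions, we can maximize $\min_{g\in G}|g(s)-t|$ over the box in $O(m^3)$ time.
\end{lemma}

\begin{proof}
Identify the plane with $\mathbb C$, and write $g(s)=\omega s+c$ with $|\omega|=1$. Then
\[
|g(s)-t|^2=|s|^2+|t|^2+\Bigl(|c|^2+2\operatorname{Re}(\omega\bar c\,s)-2\operatorname{Re}(\bar c\,t)-2\operatorname{Re}(\omega\,s\bar t)\Bigr).
\]
The first two terms do not depend on $g$. The rest is an affine function of the lifted point $(s,t,s\bar t)\in\mathbb C^3=\R^6$.

Restrict these $m$ affine functions to a cube that contains all lifted points of the box. Their lower envelope is part of the boundary of a convex polytope in $\R^7$ with $m+O(1)$ facets. A triangulation of this boundary has $O(m^{\lfloor7/2\rfloor})=O(m^3)$ simplices, and can be computed in $O(m^3)$ time~\cite{C93b}.

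Take a simplex on the facet of $g$. The pairs of the box whose lifted points lie in its projection form a compact semialgebraic set of constant complexity. On this set $g$ attains the minimum, and we maximize $|g(s)-t|^2$ in constant time. These sets cover the box, so the largest value found is the answer.
\end{proof}

\subparagraph{Putting everything together.}
Every diametral pair has distance at least $D$, and thus lies in one of the boxes of Theorem~\ref{thm:boxes}. On each box, the function in Lemma~\ref{lem:max} is exactly $d$. We apply that lemma to all $O(n^{3+\eps})$ boxes, with $m=O(n)$, and return the best pair. This takes $O(n^{6+\eps})$ time and proves Theorem~\ref{thm:main}.

\end{document}
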